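\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=magenta]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}

\title{Phase space structures of a quartic Hamiltonian coupled to a harmonic bath, far above the saddle energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this article, we construct the phase space structures of reaction dynamics for an anharmonic barrier coupled bilinearly to any number of harmonic oscillators, without perturbation theory. Under a positivity condition on the linear response of the bath, the Hamiltonian flow over a concave barrier preserves a partial order. For the quartic model of Lyu, Naik and Wiggins with equal masses, this condition holds at every coupling strength. For the inverted quartic barrier we deduce that, at every energy above the saddle, the trapped trajectories form one normally hyperbolic sphere, which is the equator of a dividing surface that is never recrossed. For the double well and the double barrier we obtain these structures up to an explicit energy. In two degrees-of-freedom we then show that any nonzero coupling makes the unstable periodic orbits of the last two systems lose hyperbolicity at a finite energy. For the double well this is a symmetry-breaking bifurcation, whose energy we locate within a factor of ten, uniformly in the coupling. We also prove convergence of turning point methods for computing the orbit.
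\end{abstract}

\tableofcontents

\section{Introduction}

\textbf{Brief background.~}
Transport across an index-1 saddle of a Hamiltonian with $N$ degrees-of-freedom (DOF) is organized by a normally hyperbolic invariant manifold (NHIM). This is a $(2N-3)$-sphere in the energy surface, and for $N=2$ it is an unstable periodic orbit (UPO). Its stable and unstable manifolds separate reactive from nonreactive trajectories, and it is the equator of a dividing surface (DS) without local recrossings~\cite{WWJU,WW}. General theory guarantees this picture only at energies sufficiently close to that of the saddle. At higher energies normal hyperbolicity can be lost~\cite{AB,MCEW}. In two DOF, Pechukas and Pollak~\cite{PP} showed that transition state theory is exact if the transition state is unique, which leaves uniqueness to be established for each system.

\textbf{Quartic Hamiltonians in the context of system--bath models.~}
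Lyu, Naik and Wiggins~\cite{LNW20} wrote down all of these structures, at all energies, for a quartic oscillator and a harmonic oscillator that are \emph{uncoupled}. They described the method of turning point based on configuration difference for computing the UPO, and left the bifurcation of the DS in the coupled system for future work. Their sequel~\cite{LNW21} classifies the equilibria of the coupled system and computes its UPOs and DSs numerically.

For a harmonic bath of any size, the parabolic barrier is solved by normal modes~\cite{GH,Pollak}, and anharmonic barriers have been treated by perturbation theory~\cite{BRBB}. The rigorous results known to us that reach an explicit distance from the saddle either use separability or a symmetry to write the NHIM down~\cite{CEW,MCEW}, or are computer-assisted proofs at fixed parameters~\cite{CR}. Recent studies of other reaction models work near the saddle energy~\cite{W26a} or take a numerically verified hypothesis as input~\cite{W26b}. Pitchfork bifurcations of a DS with increasing energy have been studied numerically in~\cite{KAW}.

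In this article, we extend the global picture of~\cite{LNW20} to coupled systems with any number of DOF. Theorem~\ref{thm:global} treats concave barriers at all energies. Theorem~\ref{thm:window} treats a general barrier up to an explicit energy. Theorem~\ref{thm:bif} decides, in each of the three nondegenerate quartic cases with a saddle, whether the UPO stays hyperbolic as the energy grows. It also shows that the energy range of Theorem~\ref{thm:window} has the right order of magnitude for the double well.

The main observation is that the system--bath flow over a concave barrier preserves a cone. The way we use the cone comes from the theory of monotone dynamical systems, namely exponential separation~\cite{Ruelle,PT} and unordered invariant hypersurfaces~\cite{Takac}. We also use the known principle that domination implies hyperbolicity for symplectic cocycles~\cite{BV}. We prove the versions that we need. The description of the NHIM and the DS by functions of the bath variables is used in numerical work such as~\cite{BCM}. For our systems we prove that it is valid.

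Section~\ref{sec:model} sets up the model and the positivity condition. The phase space structures are constructed in section~\ref{sec:structures}, their bifurcations are analysed in section~\ref{sec:bif}, and the numerical methods are treated in section~\ref{sec:num}. Section~\ref{sec:end} lists what remains open.

\section{$N$ DOF model: Coupled quartic Hamiltonian}\label{sec:model}

Let $N=n+1$. We use the system--bath Hamiltonian of Zwanzig~\cite{Zwanzig},
\begin{equation}\label{eq:H}
H=\frac{p^2}{2}+U(x)+\sum_{j=1}^n\Big(\frac{p_j^2}{2}+\frac{\omega_j^2}{2}\tilde y_j^2\Big),
\qquad \tilde y_j=y_j-\frac{c_jx}{\omega_j^2},
\end{equation}
with $U$ smooth. The equations of motion are
\begin{equation}\label{eq:eom}
\ddot x=-U'(x)+\sum_j c_j\tilde y_j,\qquad \ddot y_j=-\omega_j^2y_j+c_jx .
\end{equation}
We assume that the $\omega_j>0$ are distinct and that all $c_j\ne0$. Any harmonic bath takes this form after an orthogonal change of its coordinates and removal of free oscillators. Put
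\[
\gamma=\sum_j\frac{c_j^2}{\omega_j^2},\qquad m_j=\frac{c_j^2}{\omega_j^4},\qquad m=\sum_jm_j .
\]
A phase space point is $z=(x,p,w)$, where $w\in\R^{2n}$ collects the $y_j$ and $p_j$. We write $e_x,e_p$ for the first two coordinate vectors, $\phi_t$ for the flow and $\Omega$ for the symplectic form. The map $R$ reverses all momenta, so $R\phi_tR=\phi_{-t}$.

The quartic model is $U=-\mu x^2/2+\beta x^4/4$. Equilibria have $U'(x)=0$ and $\tilde y=0$, and they are index-1 saddles when $U''<0$. So the origin is a saddle if $\mu>0$, and there are two saddles at $x=\pm\sqrt{\mu/\beta}$ if $\mu,\beta<0$. When $\mu\beta>0$, the barrier height is $V_b=\mu^2/(4|\beta|)$. The Hamiltonian of~\cite{LNW21}, with unit system mass, is
\begin{equation}\label{eq:LNW}
\frac{p_x^2}{2}+\frac{p_y^2}{2m_b}-\frac\alpha2x^2+\frac\beta4x^4+\frac\omega2y^2+\frac\varepsilon2(x-y)^2,\qquad \omega,\varepsilon>0 .
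\end{equation}
After mass scaling it is the quartic model with $n=1$ and
\[
\mu=\alpha-\frac{\omega\varepsilon}{\omega+\varepsilon},\qquad
\omega_1^2=\frac{\omega+\varepsilon}{m_b},\qquad
m=m_b\Big(\frac{\varepsilon}{\omega+\varepsilon}\Big)^2 .
\]
The uncoupled system of~\cite{LNW20} is the limit $\varepsilon=0$ with $m_b=1/\omega$.

\paragraph{The parabolic barrier.}
For $\kappa>0$, let $\dot z=Az$ be the linear system with $U=-\kappa x^2/2$. Its eigenvalues are $\pm\lambda$ and $\pm i\sigma_1,\dots,\pm i\sigma_n$. The rate $\lambda=\lambda(\kappa)>0$ solves the Grote--Hynes equation~\cite{GH,Pollak}, which is the first formula below. The second defines $\Gamma=\Gamma(\kappa)$:
\begin{equation}\label{eq:GH}
\kappa=\lambda^2\Big(1+\sum_jm_js_j\Big),\qquad
\Gamma=\lambda^2\sum_jm_js_j(1-s_j),\qquad s_j=\frac{\omega_j^2}{\omega_j^2+\lambda^2}.
\end{equation}
Clearly $0<\Gamma<\kappa$. Since $1+s\ge\frac{11}{2}s(1-s)$ for all real $s$,
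\begin{equation}\label{eq:ratio}
\kappa/\Gamma\ge 11/2\qquad\text{if } m\le1 .
\end{equation}
The unstable normal coordinate is $\rho=x+\sum_jc_jy_j/(\omega_j^2+\lambda^2)$. By~\eqref{eq:GH}, $\lambda^2\rho-\kappa x=\sum_j(1-s_j)c_j\tilde y_j$. Hence, for \emph{any} $U$, equation~\eqref{eq:eom} and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:rho}
\ddot\rho=\lambda^2\rho-U'(x)-\kappa x,\qquad
H\ge U(x)+\frac{(\kappa x-\lambda^2\rho)^2}{2\Gamma}.
\end{equation}
The inequality is an equality when $n=1$ and the momenta vanish.

Let $\xi_v(t)$ be the $x$-component of $e^{At}v$. The map $v\mapsto\xi_v$ is injective. Indeed, $x\equiv0$ forces $\sum c_jy_j\equiv0$ for free oscillators $y_j$ of distinct frequencies, so all $y_j$ vanish. The response to a unit displacement is
\begin{equation}\label{eq:chi}
\chi(t):=\xi_{e_x}(t)=u_0^2\cosh\lambda t+\sum_{j=1}^nu_j^2\cos\sigma_jt,
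\end{equation}
where $u_0,\dots,u_n$ are the $x$-components of the unit normal modes, so $\sum_{j\ge0}u_j^2=1$. We call $\kappa$ \emph{admissible} if $\chi(t)>0$ for all $t$.

\begin{lemma}\label{lem:adm}
If $m\le1$, every $\kappa>0$ is admissible. For any bath, every $\kappa\ge\gamma$ is admissible.
\end{lemma}

\begin{proof}
From the formula for $\rho$, $u_0^{-2}=1+\sum m_js_j^2<1+m$. If $m\le1$, then $\chi\ge2u_0^2-1>0$. For the second claim, $Ae_p=e_x$ gives $\xi_{e_p}(t)=\int_0^t\chi$. Eliminating the bath from this solution gives
\[
\dot\chi(t)=\int_0^t\Big(\kappa-\sum_j\frac{c_j^2}{\omega_j^2}\cos\omega_j(t-s)\Big)\chi(s)\,ds,\qquad\chi(0)=1 .
\]
If $\kappa\ge\gamma$, the kernel is nonnegative, so $\chi\ge1$.
\end{proof}

In particular, for~\eqref{eq:LNW} with $m_b\le1$, every $\kappa$ is admissible at \emph{every} coupling $\varepsilon>0$.

\section{Results and Discussions}

\subsection{Phase space structures}\label{sec:structures}

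\paragraph{1. An invariant cone.}
Fix an admissible $\kappa$ and define
\[
\|v\|=\sup_{t\ge0}e^{-\lambda t}|\xi_v(t)|,\qquad
\ell(v)=\inf_{t\ge0}e^{-\lambda t}\xi_v(t),\qquad K=\{v:\ell(v)\ge0\}.
\]
Then $\|\cdot\|$ is a norm, $\ell$ is superadditive, and $K$ is a closed convex cone. Write $v\succeq v'$ if $v-v'\in K$. Note that $\ell(v)\ge\|v'\|$ implies $v\succeq\pm v'$, and that $v\succeq\pm v'$ implies $\|v\|\ge\|v'\|$. By~\eqref{eq:chi} and admissibility, $\theta:=\ell(e_x)>0$. Since $\xi_{e_p}=\int_0^t\chi$, we have $e_p\in K$, and $e^{At}e_p=e_p+\int_0^te^{As}e_x\,ds$ gives
\begin{equation}\label{eq:kick}
\ell(e^{At}e_p)\ge\theta t\qquad(t\ge0).
\end{equation}

If $-U''>\kappa$, the difference of two trajectories solves
\begin{equation}\label{eq:lin}
\dot v=Av+k(t)\,\xi\,e_p,\qquad k(t)>0 .
\end{equation}
Here $\xi$ is the $x$-component of $v$, and $k(t)$ is the mean of $-U''-\kappa$ between the two values of $x(t)$. The variational equation has the same form. Let $\Phi(t)$ be the solution operator of~\eqref{eq:lin}, and put $v^*(t)=\Phi(t)e_x$.

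\begin{lemma}\label{lem:cone}
For $t\ge0$, $\Phi(t)K\subset K$ and $\ell(v^*(t))\ge\theta e^{\lambda t}$. Suppose also that $0<k_0\le k(t)\le k_1$ for all $t\ge0$. Then there is a linear functional $r$ with $r(e_x)=1$ such that
\begin{align}
&\|\Phi(t)v-r(v)v^*(t)\|\le Ce^{-\nu t}\|v\|\,\|v^*(t)\|&&\text{for all }v,\label{eq:sep}\\
&r(v)\ge\|v\|/C,\qquad\|\Phi(t)v\|\ge\|\Phi(t)\|\,\|v\|/C&&\text{for }v\in K.\label{eq:top}
\end{align}
The constants $C,\nu>0$ depend on $k$ only through $k_0$ and $k_1$. Within these bounds, $r$ depends continuously on $k$ under locally uniform convergence.
\end{lemma}

\begin{proof}
Variation of constants gives
\begin{equation}\label{eq:voc}
v(t)=e^{At}v(0)+\int_0^tk(s)\xi(s)\,e^{A(t-s)}e_p\,ds .
\end{equation}
The $x$-component is a Volterra equation with nonnegative kernel. If $v(0)\in K$, iteration gives $\xi\ge\xi_{v(0)}\ge0$. The integral in~\eqref{eq:voc} then lies in $K$, so $\ell(v(t))\ge\ell(e^{At}v(0))\ge e^{\lambda t}\ell(v(0))$. This proves the first statement.

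Now let $v(t)\in K$. By~\eqref{eq:kick} and~\eqref{eq:voc}, $\ell(v(t+2))\ge k_0\theta\int_0^1|\xi_{v(t)}(s)|\,ds$. The last integral is a norm of $v(t)$, because $\xi_v$ is analytic and determines $v$. Any other solution $v'$ grows by at most a fixed factor in two time units. Hence there is $\delta=\delta(k_0,k_1)\in(0,1)$ with
\begin{equation}\label{eq:strong}
v(t+2)\succeq\delta\,\frac{\|v(t)\|}{\|v'(t)\|}\,v'(t+2).
\end{equation}

For an arbitrary solution $v$, let $I(t)=[a,b]$ be the smallest interval such that $bv^*(t)\succeq v(t)\succeq av^*(t)$. These intervals are nested, and $I(0)\subset[-\|v(0)\|/\theta,\|v(0)\|/\theta]$. At time $t$, one of the vectors $v-av^*$, $bv^*-v\in K$ has norm at least $\frac12(b-a)\|v^*\|$. Applying~\eqref{eq:strong} to it with $v'=v^*$ gives $|I(t+2)|\le(1-\delta/2)|I(t)|$. So the intervals shrink to a point $r(v(0))$, and~\eqref{eq:sep} follows.

The ratio of the $x$-components of $v(t)$ and $v^*(t)$ lies in $I(t)$, so it converges to $r(v(0))$ uniformly in $k$. This shows that $r$ is linear, and continuous in $k$. Finally, \eqref{eq:strong} at $t=0$ is preserved at all later times. With $v'=v^*$ it gives the first part of~\eqref{eq:top}. With arbitrary $\pm v'$ it gives the second part for $t\ge2$, and Gronwall's inequality covers $t\le2$.
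\end{proof}

\paragraph{2. Concave barriers, including $\mu>0>\beta$.}
Trajectories may reach infinity in finite time, so limits refer to the ends of the interval of existence. A trajectory is \emph{forward reactive} if $x$ runs from $-\infty$ to $+\infty$, and \emph{backward reactive} in the opposite case. Normal hyperbolicity means that normal vectors are expanded or contracted exponentially, and exponentially faster than tangent vectors along the same orbit~\cite{HPS}.

\begin{theorem}\label{thm:global}
Let $U(0)=U'(0)=0$, let $-U''>\kappa$ on $\R$ for an admissible $\kappa$, and let $-U''(x)\to\infty$ as $|x|\to\infty$.
\begin{enumerate}
\item There is a $C^1$ function $X^s(p,w)$ with $\partial_pX^s<0$ such that, in forward time, the trajectory of $(x,p,w)$ has $x\to+\infty$ if $x>X^s$, is bounded if $x=X^s$, and has $x\to-\infty$ if $x<X^s$. The same holds in backward time with $X^u(p,w)=X^s(-p,Rw)$.
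\item The trajectories bounded for all time form a $C^1$ graph
\[
\M=\{x=x^\ddagger(w),\ p=p^\ddagger(w)\},\qquad w\in\R^{2n}.
\]
For every $E>0$, the set $\M_E=\M\cap\{H=E\}$ is a normally hyperbolic $(2N-3)$-sphere, with normal rate at least $\lambda(\kappa)$. Its stable and unstable manifolds are the parts of $W^s=\{x=X^s\}$ and $W^u=\{x=X^u\}$ with energy $E$.
\item For every $E>0$, the set $\D_E=\{x=x^\ddagger(w),\ H=E\}$ is a $(2N-2)$-sphere with equator $\M_E$. Each reactive trajectory of energy $E$ meets it exactly once, transversally. The crossing has $p>p^\ddagger(w)$ for forward reactions and $p<p^\ddagger(w)$ for backward reactions. No other trajectory outside $\M_E$ meets $\D_E$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: three possible fates.} On $\{H\le E\}$ we have $|\ddot x+U'(x)|\le\sqrt{2\gamma(E-U(x))}$. Also $|U|\le|xU'|$ and $|U'/x|\to\infty$, so $U'^2/|U|\to\infty$. Hence there is $L=L(E)$ such that $\operatorname{sgn}(x)\ddot x\ge1$ for $|x|\ge L$.

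A trajectory that enters $\{x\ge L,\,p\ge0\}$ has $x\to+\infty$, and one that enters $\{x\le-L,\,p\le0\}$ has $x\to-\infty$. Any other trajectory satisfies $|x(t)|\le\max(L,|x(0)|)$ for $t\ge0$, and the energy then bounds all its coordinates. Call the three sets of initial conditions $P_+$, $P_-$ and $W^s$. The sets $P_\pm$ are open, and forward orbits of a bounded subset of $W^s$ stay in a common compact set.

\emph{Step 2: $W^s$ is a graph.} We claim that
\begin{equation}\label{eq:order}
z\in W^s,\quad v\in K\setminus\{0\}\quad\Longrightarrow\quad z\pm v\in P_\pm .
\end{equation}
By Lemma~\ref{lem:cone}, the $x$-coordinate of the orbit of $z+v$ stays above that of $z$, so $z+v\notin P_-$. If $z+v$ were in $W^s$, then~\eqref{eq:top} would make the difference of two bounded orbits unbounded. The other sign is treated in the same way.

Taking $z=0$ shows that $(x,p,w)\in P_\pm$ when $\pm\theta x>\|(0,p,w)\|$. By connectedness, each line parallel to $e_x$ meets $W^s$. By~\eqref{eq:order} it does so at a single point $X^s(p,w)$, with $P_+$ to the right and $P_-$ to the left. The function $X^s$ is locally bounded.

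For $z,z'\in W^s$, let $r_{z,z'}$ be the functional of Lemma~\ref{lem:cone} for the difference of their orbits. This difference is bounded, so~\eqref{eq:sep} gives $r_{z,z'}(z'-z)=0$. That is,
\[
x'-x=-r_{z,z'}(0,p'-p,w'-w).
\]
The functionals are locally bounded, so $X^s$ is continuous. They are continuous in $(z,z')$, so $X^s$ is $C^1$, with $T_zW^s=\ker r_{z,z}$. By~\eqref{eq:top}, $\partial_pX^s=-r_{z,z}(e_p)<0$. Time reversal completes the proof of part~1.

\emph{Step 3: $\M$ is a graph.} The function $X^s-X^u$ has negative $p$-derivative. For $v=(0,0,w)$ we have $\xi_v(0)=0$ and $|\dot\xi_v|\le C|w|\chi$, so $|\xi_v|\le C|w|\,\xi_{e_p}$. Thus $(0,p,w)\in\pm K$ when $\pm p>C|w|$. By~\eqref{eq:order}, $X^s<0<X^u$ for large $p$, and the opposite inequalities hold for large $-p$. So $X^s=X^u$ has exactly one root $p^\ddagger(w)$, which is $C^1$ by the implicit function theorem. Put $x^\ddagger=X^s(p^\ddagger,w)$. A forward bounded trajectory has its limit set in $\M$, so $W^s\cap\{H=E\}$ is the stable manifold of $\M_E$, and likewise for $W^u$.

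\emph{Step 4: no recrossing.} Let $\psi=x-x^\ddagger(w)$ and $\D=\{\psi=0\}$. The velocity $\dot w$ does not depend on $p$, and $\dot\psi=0$ on $\M$. Therefore
\begin{equation}\label{eq:trans}
\dot\psi=p-p^\ddagger(w)\qquad\text{on }\D .
\end{equation}
At a point of $\D$ with $p>p^\ddagger$ we have $X^s<x<X^u$, so its trajectory is forward reactive. Similarly, $p<p^\ddagger$ gives a backward reactive trajectory. All crossings of one trajectory thus have the same direction, so there is at most one.

If $x\ge L$ and $H(x,p,w)\le E$, then $(x,0,w)$ escapes to $+\infty$ in both time directions. Hence $x>\max(X^s(0,w),X^u(0,w))\ge x^\ddagger(w)$, where the last inequality uses monotonicity in $p$. Together with the same argument for $x\le-L$, this shows that $\psi$ has the sign of $x$ for $|x|\ge L$. So every reactive trajectory crosses $\D$, and $\D\cap\{H\le E\}$ is compact.

\emph{Step 5: normal hyperbolicity.} Let $z\in\M\cap\{H\le E\}$ and $\Phi_t=D\phi_t(z)$. In this step norms are Euclidean, and the constants are uniform in $z$. The closed cones $D\phi_t(\phi_{-t}z)K$ decrease as $t$ grows, so they share a unit vector $e^u$. The whole orbit of $e^u$ lies in $K$. By time reversal there is a unit vector $e^s$ whose whole orbit lies in $RK$.

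Apply~\eqref{eq:top} to $e^u$, and its time reverse to $\Phi_te^s$ at the point $\phi_tz$. Since $\|\Phi_t^{-1}\|=\|\Phi_t\|$ for a symplectic matrix, we obtain for $t\ge0$
\begin{equation}\label{eq:rates}
|\Phi_te^u|\ge\|\Phi_t\|/C,\qquad|\Phi_te^s|\le C/\|\Phi_t\|,\qquad\|\Phi_t\|\ge e^{\lambda t}/C .
\end{equation}
For $v\in T_zW^s$, inequality~\eqref{eq:sep} gives
\begin{equation}\label{eq:dom}
|\Phi_tv|\le Ce^{-\nu t}\|\Phi_t\|\,|v| .
\end{equation}
So $\Omega(e^s,v)=\Omega(\Phi_te^s,\Phi_tv)\to0$. Thus $e^s$ spans the symplectic complement of the hyperplane $T_zW^s$, and in particular lies in it. Likewise $e^u$ spans the symplectic complement of $T_zW^u$. These two line fields are therefore continuous and invariant. They are tangent to the energy surface, because $dH$ is conserved and they contract in one time direction.

By~\eqref{eq:top}, $e^u\notin T_zW^s$, and similarly $e^s\notin T_zW^u$. It follows that $\R^{2N}=\R e^s\oplus T_z\M\oplus\R e^u$, and that $T_z\M$ is the symplectic complement of $\R e^s\oplus\R e^u$. In particular, $\M$ is symplectic. The estimates~\eqref{eq:rates}, \eqref{eq:dom} and their time reverses are normal hyperbolicity.

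\emph{Step 6: the spheres.} At a critical point of $H|_\M$ the Hamiltonian vector field vanishes, since $\M$ is invariant and symplectic. So the point is the origin. At a critical point of $H|_\D$ the vector field is tangent to the hypersurface $\D$. By~\eqref{eq:trans} the point lies on $\M$, so it is again the origin.

The space $T_0\M$ is the centre subspace of the saddle. Hence $T_0\D=T_0\M+\R e_p$ is the hyperplane on which the unstable normal coordinate of the saddle vanishes. The Hessian of $H$ is positive definite there. In the $C^1$ coordinates $\zeta=(p-p^\ddagger(w),w)$ on $\D$, it follows that $dH(\zeta)\zeta>0$ for small $\zeta\ne0$.

A partition of unity now gives a smooth vector field $Y$ on $\R^{2n+1}$ that is radial near $0$, is tangent to the hyperplane $\M$, and has $dH\cdot Y>0$ away from $0$. Sublevel sets of $H|_\D$ are compact. So each nonconstant flow line of $Y$ comes from the origin and meets each level $E>0$ once, transversally. The flow lines give a diffeomorphism from a small round sphere and its equator onto $(\D_E,\M_E)$.
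\end{proof}

By Lemma~\ref{lem:adm}, the theorem applies to the quartic model with $\mu>0>\beta$ whenever $m\le1$ or $\mu>\gamma$. The flux through the forward half of $\D_E$ is then exactly the reactive flux, so transition state theory is exact at every energy. For $N=2$, the UPO is the only bounded trajectory on its energy surface. The NHIM and DS of~\cite{LNW20} correspond to $x^\ddagger=p^\ddagger=0$.

\paragraph{3. General barriers.}
If $U$ is concave only near its maximum, we must keep the NHIM and the DS inside the concave region.

\begin{theorem}\label{thm:window}
Let $U(0)=U'(0)=0$, and let $-U''>\kappa$ on $[-X,X]$ for an admissible $\kappa$. Put $\kappa_0=-U''(0)$ and $F=\max_{|x|\le X}|U'(x)+\kappa_0x|$, and assume $F\le\kappa_0X$. Let
\[
0<E<E_0(X):=\min\{U(X),U(-X)\}+\frac{(\kappa_0X-F)^2}{2\Gamma(\kappa_0)} .
\]
Then the trajectories of energy $E$ that stay in $|x|\le X$ for all time form a normally hyperbolic $(2N-3)$-sphere $\M_E=\{x=x^\ddagger(w),\,p=p^\ddagger(w),\,H=E\}$. It is the equator of a sphere $\D_E=\{x=x^\ddagger(w),\,H=E\}$, which lies in $|x|<X$ and separates $x=-X$ from $x=X$ in the energy surface. Both sets are taken within $|x|\le X$. A trajectory through $\D_E\setminus\M_E$ crosses transversally, and it passes from one of $x=\pm X$ to the other without meeting $\D_E$ a second time.
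\end{theorem}

\begin{proof}
Change $U$ outside $[-X,X]$ so that Theorem~\ref{thm:global} applies. Let $h(E)$ be the maximum of $|x|$ on $\D\cap\{H\le E\}$. By Step~6, $h$ is continuous and $h(0)=0$.

We first show that this maximum is attained on $\M$. On $\D$ we have $H=p^2/2+G(w)$, where $G(w)=H(x^\ddagger(w),0,w)$, and $\nabla G\ne0$ for $w\ne0$ by Step~6. Write $\dot w=J\nabla_wH$ with $J$ antisymmetric. Since $\nabla G=\nabla_wH+\partial_xH\,\nabla x^\ddagger$, invariance of $\M$ gives
\[
p^\ddagger=\nabla x^\ddagger\cdot J\nabla_wH=\nabla x^\ddagger\cdot J\nabla G .
\]
At an extremum of $x^\ddagger$ on $\{G\le E\}$, the vector $\nabla x^\ddagger$ is a multiple of $\nabla G$. So $p^\ddagger=0$ there, and $(x^\ddagger(w),0,w)\in\M\cap\{H\le E\}$.

Suppose that $h(E)\ge X$. Then $h(E')=X$ for some $E'\le E$. So there is a bounded trajectory of energy at most $E'$ with $|x(t)|\le|x(0)|=X$ for all $t$. Use~\eqref{eq:rho} with curvature $\kappa_0$. A bounded solution of $|\ddot\rho-\lambda^2\rho|\le F$ satisfies $|\lambda^2\rho|\le F$. The inequality in~\eqref{eq:rho} at $t=0$ then gives $E'\ge E_0(X)$, a contradiction.

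Hence $h(E)<X$, so $\M_E$ and $\D_E$ lie where $U$ was not changed. The sets $\{\pm x\ge X,\,H\le E\}$ are connected and miss $\D$, so $\pm\psi>0$ on them by Step~4. The remaining claims follow from Theorem~\ref{thm:global}.
\end{proof}

We now apply this to the two quartic cases visualised in~\cite{LNW20}, for any bath with $m\le1$.

\medskip\noindent\emph{Case I: $\mu>0$, $\beta>0$.} Here $F=\beta X^3$, and $X$ may increase to the inflection point $\sqrt{\mu/(3\beta)}$. The NHIM and the DS exist for
\begin{equation}\label{eq:E0}
0<E<E_0:=V_b\Big(\frac{8\mu}{27\,\Gamma(\mu)}-\frac59\Big).
\end{equation}
By~\eqref{eq:ratio}, $E_0\ge\frac{29}{27}V_b$. So the structures persist to more than one barrier height above the saddle, whatever the number of oscillators.

\medskip\noindent\emph{Case II: $\mu<0$, $\beta<0$.} Move the origin to either saddle, so that $\kappa_0=2|\mu|$, and take $X=\frac14\sqrt{\mu/\beta}$. Then $\kappa_0X-F=\frac{19}{64}|\mu|\sqrt{\mu/\beta}$ and $\min U(\pm X)=-\frac{81}{256}V_b$. There are two disjoint DSs, each with its own NHIM, whenever the excess energy over the saddles is positive and below
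\[
V_b\Big(\frac{361\,\kappa_0}{4096\,\Gamma(\kappa_0)}-\frac{81}{256}\Big).
\]
By~\eqref{eq:ratio}, this bound exceeds $V_b/6$.

\subsection{Bifurcation analysis}\label{sec:bif}

In the uncoupled system, the UPOs are hyperbolic at all energies above the saddle~\cite{LNW20}. We now determine when this survives coupling. The \emph{Lyapunov family} is the family of UPOs born at a saddle and continued in $E$. Admissibility is not assumed in this section.

\begin{theorem}\label{thm:bif}
Consider the quartic model with $n=1$ and any $c_1\ne0$.
\begin{enumerate}
\item If $\mu>0>\beta$, the Lyapunov family exists and is hyperbolic for all $E>0$.
\item If $\mu,\beta>0$, the Lyapunov family changes from hyperbolic to elliptic at an energy
\[
E_*<E_1:=V_b\Big(\frac{2\mu}{\Gamma(\mu)}-1\Big).
\]
Pairs of periodic orbits, exchanged by $z\mapsto-z$, bifurcate from it at $E_*$. If $m\le1$, then $E_0\le E_*<E_1<10E_0$, with $E_0$ as in~\eqref{eq:E0}.
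\item If $\mu,\beta<0$, neither Lyapunov family continues as a family of hyperbolic orbits to all energies.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $y=y_1$, $q=(x,y)$ and $f=-U'$. Changing the sign of $y$ if necessary, let $c_1=-c<0$. The variational equation for $v=(\xi,\eta)$ is
\begin{equation}\label{eq:var}
\ddot\xi=(k-\gamma)\xi-c\eta,\qquad\ddot\eta=-\omega_1^2\eta-c\xi,
\end{equation}
where now $k=f'(x(t))$.

\emph{Step 1: monotone orbits.} Call an orbit \emph{monotone} if $\dot q(\pm T)=0$ and $\dot x,\dot y>0$ on $(-T,T)$. Its period is then $4T$. Call it \emph{symmetric} if also $q(-t)=-q(t)$. The stable normal mode of a saddle is monotone, since it is orthogonal to $(1,-c/(\omega_1^2+\lambda^2))$.

The velocity $\dot q$ solves~\eqref{eq:var}. So each of $u=\dot x,\dot y$ satisfies an equation $-\ddot u+b(t)u=c\,\hat u\ge0$, where $\hat u$ is the other component. Sturm comparison for $\dot y$ gives $\omega_1T<\pi/2$. Hopf's lemma gives $\ddot x,\ddot y\ne0$ at $\pm T$, so monotonicity is an open condition on orbits with two rest points.

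Monotone orbits of bounded energy are uniformly bounded. For $\beta>0$ this is clear. For $\beta<0$ they lie in $|x|<L$, because the construction of $L$ uses only the growth of $U$. Take a sequence of them whose energies converge to a value above the saddle energy. A subsequence converges to a nonconstant orbit with $\dot x,\dot y\ge0$ between two rest points. By the strong maximum principle the limit is monotone.

\emph{Step 2: a formula for the trace.} Consider a symmetric monotone orbit. Let $\mathcal J$ be the space of solutions of~\eqref{eq:var} with zero energy variation, $\dot q\cdot\dot v-\ddot q\cdot v=0$, taken modulo $\dot q$. The coefficient $k$ is even about $0$ and about $T$. The time shift $S$ by $2T$ acts on the plane $\mathcal J$ as the product of the two time reflections, and $S^2$ is the linearized return map. Put $\tau=\operatorname{tr}S$. The orbit is hyperbolic if $\tau>2$ and elliptic if $0<\tau<2$.

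On $\mathcal J$ define
\[
d=\frac{\xi}{\dot x}-\frac{\eta}{\dot y},\qquad
Z=\dot x\dot\xi-\ddot x\xi=-(\dot y\dot\eta-\ddot y\eta).
\]
By~\eqref{eq:var}, on $(-T,T)$,
\begin{equation}\label{eq:dZ}
\dot d=(\dot x^{-2}+\dot y^{-2})Z,\qquad\dot Z=c\,\dot x\dot y\,d .
\end{equation}
Let $v_1$ be the solution with $v_1(0)=(\dot x(0),0)$ and $\dot v_1(0)=0$. Let $v_2$ be the solution with $v_2(0)=0$ and $\dot v_2(0)=(1/\dot x(0),-1/\dot y(0))$. They are even and odd respectively, and $(d,Z)$ starts at $(1,0)$ and $(0,1)$. The coefficients in~\eqref{eq:dZ} are positive, so both have $Z>0$ on $(0,T]$. Since $\ddot x(T),\ddot y(T)<0$, both satisfy $\xi(T)>0>\eta(T)$.

Add multiples of $\dot q$ to make $\dot\eta_1(T)=\dot\eta_2(T)=0$. This keeps $v_1$ even. The matrix
\[
B=\begin{pmatrix}\xi_1(T)&\xi_2(T)\\ \dot\xi_1(T)&\dot\xi_2(T)\end{pmatrix}
\]
has determinant equal to the constant $v_1\cdot\dot v_2-\dot v_1\cdot v_2=1$. With $Q=\operatorname{diag}(1,-1)$, the two reflections are $Q$ and $B^{-1}QB$. As for a symmetric Hill equation~\cite{MW}, this gives
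\begin{equation}\label{eq:tau}
\tau-2=4\,\xi_2(T)\dot\xi_1(T),\qquad\tau+2=4\,\xi_1(T)\dot\xi_2(T).
\end{equation}
Also,~\eqref{eq:var} implies $\ddot\xi-c\,\omega_1^{-2}\ddot\eta=k\xi$. Therefore
\begin{equation}\label{eq:sign}
\tau-2\ \text{ has the sign of }\ \dot\xi_1(T)=\int_0^Tk\,\xi_1\,dt .
\end{equation}

\emph{Step 3: continuation for $\mu>0$.} Launch a trajectory of energy $E$ from $q=0$, and evaluate $\dot x$ at the first zero of $\dot y$. At a symmetric monotone orbit this quantity vanishes. Its derivative with respect to the launch angle is a nonzero multiple of $\dot\xi_2(T)$. By~\eqref{eq:tau} and the implicit function theorem, the orbit has a unique analytic symmetric continuation in $E$ whenever $\tau\ne-2$.

The scaling $z\mapsto z/\sqrt E$ replaces $(\beta,E)$ by $(\beta E,1)$. So the family starts from the linear mode, where $\tau=2\cosh(2\lambda T)>2$. Let $E_*$ be the supremum of the energies up to which it continues with $\tau\ge2$. If $E_*<\infty$, Step~1 provides a limit orbit, and the family continues analytically past $E_*$. The zeros of $\tau-2$ are isolated, so $\tau>2$ just below $E_*$ and $\tau<2$ just above it.

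\emph{Step 4: part 1.} Since $\frac{d}{dt}(\xi_1/\dot x)=Z/\dot x^2>0$, there is $t_0\in[0,T)$ with $\xi_1<0$ on $[0,t_0)$ and $\xi_1>0$ on $(t_0,T]$. The function $k/\cos\omega_1t$ is positive and increasing on $[0,T]$, because $k=\mu+3|\beta|x^2$. Using the second equation in~\eqref{eq:var},
\[
\int_0^Tk\xi_1\,dt\ge\frac{k(t_0)}{\cos\omega_1t_0}\int_0^T\xi_1\cos\omega_1t\,dt
=-\frac{k(t_0)}{\cos\omega_1t_0}\,\frac{\omega_1}{c}\,\eta_1(T)\sin\omega_1T>0 .
\]
So $\tau>2$ on every symmetric monotone orbit, and $E_*=\infty$.

\emph{Step 5: part 2.} Suppose that $x(T)=\sqrt{\mu/\beta}$. Then $f(x(t))$ is positive on $(0,T)$, vanishes at $0$, and vanishes to second order at $T$. Integration by parts gives
\[
\int_0^Tk\xi_1\,dt=\int_0^T\frac{\xi_1}{\dot x}\,\frac{d}{dt}f(x)\,dt=-\int_0^T\frac{f(x)Z}{\dot x^2}\,dt<0,
\]
so $\tau<2$. The amplitude $x(T)$ is continuous in $E$ and tends to $0$ with $E$. Hence $x(T)<\sqrt{\mu/\beta}$ for all finite $E\le E_*$.

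Now use~\eqref{eq:rho} with $\kappa=\mu$. On $[0,2T]$ we have $-\ddot\rho+\lambda^2\rho=\beta x^3\ge0$, and $\rho$ vanishes at both ends, so $\rho\ge0$. Also $\rho\le x$ there, and $\lambda^2<\mu$. The equality case of~\eqref{eq:rho} at $t=T$ gives
\[
E\le U(x(T))+\frac{\mu^2x(T)^2}{2\Gamma}.
\]
The right side increases with $x(T)$ because $\Gamma<\mu$, and it equals $E_1$ at $x(T)=\sqrt{\mu/\beta}$. So $E_*<E_1$.

As $E$ passes $E_*$, the fixed point index of the return map changes from $-1$ to $+1$. By homotopy invariance of the index, other fixed points accumulate at the orbit of energy $E_*$. The return map is the square of the half-return map composed with $z\mapsto-z$. The latter map has linearization $-S$, with eigenvalues near $-1$, so its only nearby fixed point is on the Lyapunov family. The new orbits therefore come in pairs exchanged by $z\mapsto-z$.

Let $m\le1$, and let $X<\sqrt{\mu/(3\beta)}$. By Theorem~\ref{thm:window}, the amplitude $x(T)$ cannot reach $X$ while $E<E_0(X)$. So the family equals $\M_E$ and is hyperbolic at these energies. Hence $E_*\ge E_0$. The inequality $E_1<10E_0$ follows from~\eqref{eq:ratio}.

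\emph{Step 6: part 3.} Suppose that the family of one saddle is hyperbolic at all energies. A hyperbolic orbit has a locally unique continuation. So invariance under $R$, or under $z\mapsto-z$, holds either along the whole family or nowhere on it. Near the saddle the orbits are monotone and invariant under $R$, but not under $z\mapsto-z$. By Step~1 the whole family is therefore monotone and not symmetric. We obtain a contradiction by showing that monotone orbits of large energy are symmetric.

The function $(\xi,\eta)=q(t)+q(-t)$ is $2T$-periodic. It solves~\eqref{eq:var} with
\[
k=\mu+|\beta|\big(x(t)^2-x(t)x(-t)+x(-t)^2\big)\ge\mu+\tfrac34|\beta|x(t)^2 .
\]
Its nonzero Fourier frequencies exceed $2\omega_1$. So the second equation in~\eqref{eq:var} gives $c\int\xi\eta\le\frac\gamma3\int\xi^2$, and the first then gives
\[
\int_{-T}^T\big(\dot\xi^2+(k-\tfrac43\gamma)\xi^2\big)\,dt\le0 .
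\]
Fix $X_1$ such that $k-\frac43\gamma\ge1$ when $|x|\ge X_1$. The times in $[-T,T]$ with $|x|\le X_1$ form an interval, of length $\delta$ say. Thus $\int(\dot\xi^2+\xi^2)\le C\delta\max\xi^2$.

We have $\delta\to0$ as $E\to\infty$. Indeed, suppose that $|x|\le X_1$ for a time $\delta_0$ starting from a point $z$. Variation of constants about any parabolic barrier bounds $\xi_z$ on $[0,\delta_0]$, which bounds $z$ and hence $E$. Moreover, $T$ is bounded below. This follows from Poincar\'e's inequality applied to $\dot q$, since the Hessian of the potential is bounded above. So $\max\xi^2\le C\int(\dot\xi^2+\xi^2)$ with $C$ independent of $E$. For large $E$ we conclude that $\xi\equiv0$, and then $\eta\equiv0$.
\end{proof}

For example, take $\alpha=\beta=\omega=\varepsilon=m_b=1$ in~\eqref{eq:LNW}. Then $V_b=1/16$, $\lambda^2=\sqrt2-1$ and $\mu/\Gamma=17+12\sqrt2$. The UPO and its DS exist for all $0<E\le0.59$, and the bifurcation occurs before $E=4.19$. For fixed $\alpha,\beta,\omega,m_b>0$ and $\varepsilon\to0$, both $E_0$ and $E_1$ are of order $\varepsilon^{-2}$. The bifurcation thus moves to infinite energy, which is why the uncoupled system does not show it.

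\subsection{Numerical methods for computing unstable periodic orbits}\label{sec:num}

Turning point methods~\cite{PCP,LNW20} release trajectories from rest on an equipotential and bisect according to the side of the UPO on which they fall. Let $n=1$, and work in the setting of Theorem~\ref{thm:window}, or of Theorem~\ref{thm:global} with $X=L(E)$. The starting points are
\begin{equation}\label{eq:start}
x=x_0,\qquad\tilde y_1=\sqrt{2(E-U(x_0))}/\omega_1,\qquad p=p_1=0 .
\end{equation}
A turning point is a later zero of $p_1$.

\begin{proposition}
Exactly one value $x_0=x_*\in(-X,X)$ lies on the UPO.
\begin{enumerate}
\item For $x_*<x_0\le X$, the trajectory first reaches $|x|=X$ at $x=X$. For $-X\le x_0<x_*$, it does so at $x=-X$. Bisection with this test, started from $[-X,X]$, finds $x_*$ with error at most $2^{-j}X$ after $j$ steps.
\item Let $t_2$ be the time of the second turning point, and let $\Lambda>1$ be the multiplier of the UPO. Then
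\[
x(t_2)-x_0=\frac{(\Lambda-1)^2}{2\Lambda}\,(x_0-x_*)+O\big((x_0-x_*)^2\big).
\]
So the configuration difference method of~\cite{LNW20}, applied at the second turning point, converges to $x_*$ from every sufficiently small bracket around it.
\end{enumerate}
\end{proposition}

\begin{proof}
Extend $U$ as in the proof of Theorem~\ref{thm:window}, so that~\eqref{eq:start} is defined for all $x_0\in\R$. A trajectory released from rest has the same fate in both time directions. It is therefore not reactive, and it either lies on $\M_E$ or never meets $\D$.

Each of the two branches $\pm\tilde y_1>0$ of the equipotential joins $P_-$ to $P_+$, so each contains a point of $\M_E$. A periodic orbit has at most two rest points, so each branch contains exactly one. For $x_0>x_*$ the trajectory lies in $P_+$ and has $\psi>0$ at all times, so it never reaches $x=-X$. The case $x_0<x_*$ is the same. This proves part~1.

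On $\M$, $p_1=0$ implies $Rw=w$, and hence $p^\ddagger(w)=-p^\ddagger(w)=0$. So the turning points of the UPO are its two rest points, where $\dot p_1=-\omega_1^2\tilde y_1\ne0$. The map to the second turning point is therefore the return map $\Pi$ of the section $\{p_1=0\}$, on which $(x,p)$ are local coordinates. Its multipliers $\Lambda^{\pm1}$ are positive, because $e^u$ stays in $K$. From $R\Pi R=\Pi^{-1}$ and $\det D\Pi=1$, the diagonal entries of $D\Pi$ are equal. Each is thus $(\Lambda+\Lambda^{-1})/2$, and subtracting $1$ gives part~2.
\end{proof}

For any $N$, Theorem~\ref{thm:global} shows that each plane $w=\text{const}$ is cut into exactly four regions by two monotone curves that cross once. This is the configuration on which the binary contraction method~\cite{BCM} relies near the NHIM. Here it holds in the whole plane.

\section{Conclusion and Outlook}\label{sec:end}

We have shown that the phase space structures of the uncoupled quartic Hamiltonian survive coupling to a harmonic bath of any size, with neither the coupling nor the excess energy treated as a small parameter. For the inverted barrier they exist at all energies, and transition state theory is exact. For the double well and the double barrier they exist up to explicit energies. In two DOF, the UPOs of these last two systems lose hyperbolicity at a finite energy for every nonzero coupling. This answers the question, raised in~\cite{LNW20}, of whether the DS of the coupled system bifurcates.

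Several questions remain. Theorems~\ref{thm:global} and~\ref{thm:window} need a harmonic bath, bilinear coupling and admissibility, and we do not know whether admissibility can be dropped. For the double well we have bracketed $E_*$, but have not determined the direction or the nondegeneracy of the pitchfork. For the double barrier it is natural to expect that the two UPOs merge with the symmetric orbit of the well, but we have proved only that they cannot stay hyperbolic. Finally, our convergence result for the configuration difference test is local, whereas that for the exit test is global.

\end{document}
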